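\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Diverse}{\mathrm{Diverse}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\Proc}{\mathrm{Process}}
\newcommand{\Acc}{\mathrm{Accept}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Oh}{\mathcal{O}}

\title{Diversity of Solutions: A Short Proof by Deleting Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic programming algorithm that finds one solution along a tree decomposition can be turned mechanically into one that finds $r$ solutions whose pairwise Hamming distances have a large sum. This is the main theorem of Baste, Fellows, Jaffke, Masa\v{r}\'{i}k, de Oliveira Oliveira, Philip and Rosamond. We give a short, self-contained proof. First, each vertex receives a node of its own, which makes the diversity a sum of node weights. Then this sum is maximized by deleting leaves. The proof needs no diversity counter, no partial solutions and no dynamic programming core for the diverse problem. It yields the sharper running time of Drabik and Masa\v{r}\'{i}k, which is independent of the diversity threshold.
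\end{abstract}

\section{Introduction}

A combinatorial model seldom records everything that its user cares about. It can therefore be more useful to offer several good solutions that differ substantially than to offer one. Baste et al.~\cite{Baste} showed that, on tree decompositions, this requires no new problem-specific ideas: a dynamic program for one solution can be lifted to several. Our aim is to prove their theorem with as little machinery as possible.

\paragraph{A Formal Notion of Diversity}
A \emph{vertex-problem} is a set of pairs $(G,S)$, where $G$ is a graph and $S\subseteq V(G)$. For $S_1,\dots,S_r\subseteq V(G)$, put
\[
 \Div(S_1,\dots,S_r)=\sum_{i<j}|S_i\triangle S_j|.
\]
\begin{definition}[Diverse Problem]
For vertex-problems $\cP_1,\dots,\cP_r$ and an integer $d$, the problem $\Diverse^d(\cP_1,\dots,\cP_r)$ asks, given $G$, whether there are sets $S_1,\dots,S_r$ with $(G,S_i)\in\cP_i$ for all $i$ and $\Div(S_1,\dots,S_r)\ge d$.
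\end{definition}

\paragraph{Diversity and Dynamic Programming}
Baste et al.\ formalize dynamic programs as \emph{cores}. Suppose that $\cP_i$ has a core that runs in time $\tau_i$ and has at most $s_i$ transitions at each node of a decomposition tree $T$. Their theorem solves the diverse problem in time
\[
 \Oh\Big(d^a\cdot|V(T)|\cdot\prod_i s_i+\sum_i\tau_i\Big),
\]
where $a\le2$ is the largest number of children of a node. Their proof has three components. A general theorem, proved by induction on witnesses for subtrees, shows how to evaluate a core. A lemma expresses the diversity through the sets of forgotten vertices. Finally, a new core is built whose states carry a counter capped at $d$, and its witnesses are related to those of the given cores. Drabik and Masa\v{r}\'{i}k~\cite{DM} modify this argument to retain only the best diversity for each tuple of states, which removes the factor $d^a$. Theirs is the simplest earlier argument known to us.

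\paragraph{Discussion of the Proof}
Our proof of Theorem~\ref{thm:main} differs in two ways. First, we charge a vertex to a node that introduces it, and not to the node that forgets it. No node is then charged twice, and all that matters about the solution at a transition is one bit. Second, we neither build nor evaluate a new core. We put weights on tuples of the given transitions and apply a single reduction rule, whose only invariant is the optimum value. Nothing has to be said about what a table entry means for a subtree or a subgraph. The contribution is this proof; the running time is that of~\cite{DM}.

\paragraph{Related Work}
The counting identity~\eqref{eq:count} and the use of tuples of transitions come from~\cite{Baste}. Keeping only a maximum is the idea of~\cite{DM}. That paper mainly concerns cliquewidth, where every vertex has a node of its own by definition. Our reduction rule is the classical variable elimination step~\cite{BB,Dechter}, a weighted form of the semijoin step of Yannakakis~\cite{Yannakakis}; we prove it where we use it. Merkl, Pichler and Skritek~\cite{MPS} merge children into parents in a similar way to find diverse answers to acyclic queries. Kirillov et al.~\cite{Kirillov} treat several diverse labelings of a graphical model as a single labeling. Other general frameworks start from oracles~\cite{Kumabe,Ashok} or from logical definability~\cite{Gima}, and not from a given core.

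\section{Preliminaries}

Graphs are finite, with vertices named by natural numbers. A \emph{rooted tree decomposition} $\D$ of $G$ consists of a tree $T$ with root $q$ and bags $X_t\subseteq V(G)$ for $t\in V(T)$. Each edge of $G$ lies in some bag, and the nodes whose bags contain a given vertex form a nonempty subtree. We write $t_1,\dots,t_{\delta(t)}$ for the children of $t$, and $\new(t)$ for the set of vertices of $X_t$ that lie in no bag of a child. We adopt the standing assumptions of~\cite{Baste}: $X_q=\emptyset$, and $\delta(t)\le2$ and $|\new(t)|\le1$ for all $t$. We set $\max\emptyset=-\infty$.

If $m_v$ of the sets $S_1,\dots,S_r$ contain $v$, then $v$ lies in $S_i\triangle S_j$ for exactly $m_v(r-m_v)$ pairs $i<j$. Hence
\begin{equation}\label{eq:count}
 \Div(S_1,\dots,S_r)=\sum_{v\in V(G)}m_v(r-m_v).
\end{equation}

\section{A First Example: Diverse Vertex Cover}

This section is only an illustration. We look for two vertex covers of the path $xyz$ that are as far apart as possible. Use one node for each vertex, with $x$ at the bottom. A cover sets one bit at each node, and consecutive bits may not both be $0$. Two covers set a pair of bits at each node. We give the pairs $01$ and $10$ weight $1$, and the other pairs weight $0$.

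Now delete the bottom node, after adding to each pair above it the largest weight of a compatible pair below. Doing this twice gives the following weights.
\[
\begin{array}{l|cccc}
 &00&01&10&11\\\hline
 \text{at }x&0&1&1&0\\
 \text{at }y\text{, after deleting }x&0&2&2&1\\
 \text{at }z\text{, after deleting }y&1&3&3&2
\end{array}
\]
The optimum is $3$, attained by $\{y\}$ and $\{x,z\}$. The general proof does the same thing, with transitions in place of bits.

\section{Computing Diverse Solutions from Dynamic Programming Cores}

\subsection{Cores for Vertex Problems}

We recall the model of~\cite{Baste}.

\begin{definition}[Core and Witness]
A \emph{dynamic programming core} is an algorithm $\C$ that, given $G$ and $\D$, outputs a finite set $\Acc$ of binary strings and, for each node $t$, a finite set $\Proc(t)$ of $(\delta(t)+1)$-tuples of binary strings. Its running time is $\tau(\C,G,\D)$, and $\size(\C,G,\D)=\max_t|\Proc(t)|$. A \emph{witness} is a map $\alpha$ from $V(T)$ to strings such that $\alpha(q)\in\Acc$ and
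\[
 (\alpha(t),\alpha(t_1),\dots,\alpha(t_{\delta(t)}))\in\Proc(t)\qquad\text{for all }t.
\]
\end{definition}

We call $(w,w^1,\dots,w^{\delta(t)})\in\Proc(t)$ a \emph{transition} at $t$. Its \emph{head} is $w$, and its \emph{tail toward} $t_j$ is $w^j$.

A \emph{vertex-membership function} for $\C$ is a map $\rho\colon\mathbb N\times\{0,1\}^*\to\{0,1\}$ such that, for every witness $\alpha$, the value $\rho(v,\alpha(t))$ is the same at adjacent nodes whose bags both contain $v$. It is then the same at all nodes whose bags contain $v$. So $\alpha$ encodes a set $S_\rho(\alpha)\subseteq V(G)$, given by
\begin{equation}\label{eq:member}
 v\in S_\rho(\alpha)\iff\rho(v,\alpha(t))=1\qquad\text{whenever }v\in X_t
\end{equation}
(see also Remark~\ref{rem:bags}). The pair $(\C,\rho)$ \emph{solves} $\cP$ if, for all $G$ and $\D$, the sets encoded by witnesses are exactly the sets $S$ with $(G,S)\in\cP$.

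Arithmetic operations, array accesses and evaluations of $\rho$ have unit cost, as is implicit in~\cite{Baste}. The running time of a core includes reading its input and writing its output.

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $(\C_i,\rho_i)$ solve the vertex-problem $\cP_i$ for $i=1,\dots,r$. Given $G$ and $\D$, write $s_i=\size(\C_i,G,\D)$ and $\tau_i=\tau(\C_i,G,\D)$. The maximum of $\Div(S_1,\dots,S_r)$ subject to $(G,S_i)\in\cP_i$ for all $i$ can be computed in time
\[
 \Oh\Big(|V(T)|\cdot\prod_{i=1}^r s_i+\sum_{i=1}^r\tau_i\Big),
\]
with a constant that does not depend on $r$. In particular, $\Diverse^d(\cP_1,\dots,\cP_r)$ can be solved within this time for every $d$.
\end{theorem}

This is the main theorem of~\cite{Baste} without its factor $d^a$.

\begin{proof}
Run the cores, and discard the transitions at $q$ whose heads are not accepting.

\medskip\noindent\emph{Weights.}
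For each vertex $v$, let $t_v$ be the first node in postorder whose bag contains $v$. Then $v\in\new(t_v)$, so different vertices get different nodes. \emph{Mark} a transition of $\C_i$ at $t_v$ if its head $w$ has $\rho_i(v,w)=1$.

A \emph{row} at a node is an $r$-tuple of transitions at that node, one from each core. Its head and tails are taken coordinatewise. Its \emph{weight} is $m(r-m)$, where $m$ is the number of its marked entries. A \emph{selection} picks one row at each node so that, along every edge, the head of the child's row equals the tail of the parent's row toward that child.

Read coordinatewise, a selection is precisely an $r$-tuple of witnesses. By~\eqref{eq:member}, its row at $t_v$ has one mark for each encoded set that contains $v$, and its other rows have no marks. By~\eqref{eq:count}, its total weight is therefore the diversity of the encoded sets. So we must find the maximum weight of a selection.

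\medskip\noindent\emph{Deleting a leaf.}
Let $t\ne q$ be a leaf of the current tree, with parent $p$. Let $b(h)$ be the maximum weight of a row at $t$ with head $h$. Apply the following rule.
\begin{quote}
For each row at $p$, add $b(h)$ to its weight, where $h$ is its tail toward $t$. Delete $t$.
\end{quote}
The only constraint on the row at $t$ is that its head match this tail. So the new weight of a selection on the smaller tree is the maximum old weight of its extensions to $t$, and the rule preserves the optimum. Repeat until only $q$ remains, and return the maximum weight of a row at $q$.

\medskip\noindent\emph{Running time.}
Let $N=s_1\cdots s_r$; if $N=0$, return $-\infty$ at once. Order the cores so that those with $s_i=1$ come first. At each node, number the distinct heads of $\C_i$ by integers from $0$ to $s_i-1$, and use the same numbers for the parent's tails toward that node. A transition with an unnumbered tail occurs in no witness and is dropped. Using tries, all this preprocessing, including the marking, takes time $\Oh(\sum_i\tau_i)$.

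Multiply the numbers of $\C_i$ by $s_1\cdots s_{i-1}$. An $r$-tuple of strings is then identified by the sum of its numbers, which is less than $N$. A transition becomes a vector of at most four integers (head, tails, mark), and a row becomes a sum of $r$ such vectors. Adding in one core at a time lists the rows at a node in time $\Oh(\sum_i s_1\cdots s_i)=\Oh(r+N)$, since the terms at least double once $s_i\ge2$. With $b$ stored in an array of length $N$, the rule takes one scan at $t$ and one at $p$, that is, time $\Oh(N)$. Finally, $r|V(T)|=\Oh(\sum_i\tau_i)$, because every core outputs a set for every node.
\end{proof}

\begin{remark}\label{rem:bags}
The formula for $S_\rho(\alpha)$ printed in~\cite{Baste} includes $v$ as soon as $\rho(v,\alpha(t))=1$ for some $t$, and does not mention $v\in X_t$. The proof given there relies on~\eqref{eq:member}, and this reading is necessary unless $\mathrm P=\mathrm{NP}$.

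To see this, encode a CNF formula in the vertex names of an edgeless graph, with one vertex for each variable and each clause. Take a path decomposition with distinct singleton bags below the root, so that the condition on adjacent bags is vacuous. At the node of a variable $x$, let the first core freely choose the list of clauses satisfied by $x$ or the list of those satisfied by $\neg x$; elsewhere it uses the empty list. (On all other inputs it may use brute force.) Let $\rho(v,w)=1$ when $w$ lists $v$, and let the second core encode only $\emptyset$. These cores have constant size. Yet under the unrestricted formula, the maximum diversity would be the maximum number of simultaneously satisfiable clauses.
\end{remark}

\subsection{An Illustrative Application of Theorem~\ref{thm:main}}

For vertex covers of size at most $k$, use the usual states $(S,s)$, where $S\subseteq X_t$ covers the edges of $G[X_t]$ and $0\le s\le k$. A transition requires its head and tails to agree on shared vertices. The value $s$ of its head is the sum of the values of its tails, plus one if $t=t_v$ for some $v\in S$. All states at the root accept, and $\rho$ tests membership in $S$.

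Let $G$ have $n\ge k$ vertices. Branching on uncovered edges finds a vertex cover $Z$ of size at most $k$, or shows that there is none, in time $2^kn^{\Oh(1)}$. Take the path decomposition that introduces $Z$ one vertex at a time, continues with the bags $Z\cup\{v\}$ for $v\notin Z$, and ends with the empty bag. A transition is determined by its tail and by whether it takes the new vertex, so the core has size at most $2^{k+2}(k+1)$.

\begin{corollary}
The maximum diversity of $r$ vertex covers of size at most $k$ can be computed in time $\Oh\big((2^{k+2}(k+1))^r\cdot n\big)+r\cdot2^kn^{\Oh(1)}$.
\end{corollary}

\section{Conclusion}

The lifting theorem rests on two facts: the membership of each vertex can be read at a node of its own, and the diversity is a sum over vertices. The expression $m(r-m)$ plays no further role. For the minimum pairwise distance the second fact fails, and the argument does not apply.

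\end{document}
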